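\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\er}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title{Random Hessenberg matrices \\ and the Bogoyavlensky lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting eigenvalue distribution of the Lax matrices of the
Itoh-Narita-Bogoyavlensky lattices in thermal equilibrium, for every interaction
range $r$. It follows from a closed formula for all Lyapunov exponents of the
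underlying random recurrence, in terms of Wronskians of a Meijer $G$-function.
We also obtain a vector equilibrium problem with entropy that governs the model.

The proof compares the Lax matrix with a Hessenberg matrix whose entries have
slowly varying distributions. An exact change of variables, which may be useful
elsewhere, turns the latter into a chain of $r$ interacting log-gases.
\end{abstract}

\section{Introduction}

The subject of this paper is the recurrence
\begin{equation}\label{rec}
y_j=xy_{j+1}-a_jy_{j+r+1},
\end{equation}
where the $a_j$ are independent gamma distributed random variables. For $r=1$
this is the disordered chain solved by Dyson \cite{Dyson}. For general $r$ it is
the spectral problem of the integrable lattices of Itoh, Narita and Bogoyavlensky
\cite{Itoh,Narita,Bog}, with initial data drawn from the Gibbs measure. A basic
quantity in the statistical mechanics of such a lattice is the \emph{density of
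states}, the limiting eigenvalue distribution of its Lax matrix.

For the Toda lattice the density of states was found by Spohn \cite{Spohn}, see
also \cite{GM}, by means of the tridiagonal $\beta$-ensembles of Dumitriu and
Edelman \cite{DE}. Grava, Gisonni, Gubbiotti and Mazzuca \cite{GGGM} treated the
Volterra lattice, which is our case $r=1$, in the same way. For $r\geq 2$ the Lax
matrix is not symmetrizable and they had no such ensemble to compare with. They
obtained the density of states in the ground state, and at positive temperature
only numerically. Moments of random banded Hessenberg matrices with open boundary
conditions were described in \cite{LP}. The periodic Lax matrix has a different
spectrum, as was shown for tridiagonal matrices in \cite{GK}, and for $r\geq2$
this spectrum involves all $r+1$ Lyapunov exponents of \eqref{rec}. To our
knowledge these have not been computed before. Our aim is to compute them, and to
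deduce the density of states for all $r$ and all temperatures.

We use an idea of Bender, Delvaux and Kuijlaars \cite{BDK}, which builds on
\cite{KVA,KR}. They view a Hessenberg matrix with slowly varying entries as
locally block Toeplitz, and average over the frozen matrices. Besides the
eigenvalue distribution they average a second measure, which lives on a different
line and belongs to the vector equilibrium problem of \cite{DK,Delvaux}. The two
averages solve a new vector equilibrium problem. In our setting the frozen
matrices are random, and their spectral measures are the unknowns. We form $r$
averaged measures, derive a closed system of equations for them, solve it, and
undo the averaging by a differentiation. For $r=1$ this last step is the one used
in \cite{Spohn,GM}. Averaging is delicate when the zeros do not lie on fixed lines
\cite{GS,Shapiro}, so we apply it only to polynomials with real zeros.

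The equations come from an analogue of the Dumitriu-Edelman change of variables
for Hessenberg matrices. It is known that \eqref{rec} with positive coefficients
is related to Nikishin systems \cite{AKS,DL}. What we need in addition is an
exact bijection, together with its Jacobian. Generalized Gibbs ensembles, which
involve higher conserved quantities, are not treated here.

\section{Statement of results}

\subsection{Lyapunov exponents and density of states}

Fix an integer $r\geq1$, put $p=r+1$, and write $[k]=\{1,\ldots,k\}$. The transfer
matrices of \eqref{rec} are
\[
T(x,a)=\begin{pmatrix}x&0&\cdots&0&-a\\1&&&&0\\&\ddots&&&\vdots\\&&&1&0\end{pmatrix}_{p\times p},
\qquad M_N(x)=T(x,a_1)\cdots T(x,a_N).
\]
Let $\eta>0$ and let the $a_j$ be independent with density
$a^{\eta-1}e^{-a}/\Gamma(\eta)$. By \cite{FK}, for each $x\in\cee$ the limits
\[
\Lambda_k(x)=\lim_{N\to\infty}\frac1N\log\|{\wedge^k}M_N(x)\|=\gamma_1(x)+\cdots+\gamma_k(x)
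\]
exist almost surely and are not random. Here $\gamma_1\geq\cdots\geq\gamma_p$ are
the Lyapunov exponents. We have $\Lambda_0=0$ and
$\Lambda_p=\EE\log a_1=\psi(\eta)$, where $\psi=\Gamma'/\Gamma$.

We will use the Meijer $G$-function
\begin{equation}\label{deff}
f(z)=f(z;\eta)=\frac1{2\pi\ii}\int_{\mathcal C}\frac{\Gamma(\xi)^{p}}{\Gamma(\xi+\eta)^{r}}\,z^{-\xi}\,\ud\xi,
\end{equation}
where the contour $\mathcal C$ encircles $(-\infty,0]$ counterclockwise. It is an
entire function of $\log z$ and of $\eta$, and $f(z;0)=e^{-z}$. Let $\Wr$ denote
the Wronskian with respect to $\vartheta=z\,\ud/\ud z$. Put $W_0=1$ and
\begin{equation}\label{defW}
W_k(z)=\Wr\left(f(ze^{-(k-1)\pi\ii}),f(ze^{-(k-3)\pi\ii}),\ldots,f(ze^{(k-1)\pi\ii})\right),
\qquad 1\leq k\leq p.
\end{equation}

\begin{theorem}\label{thm:lyap} (Lyapunov exponents)
Let $1\leq k\leq r$. Then $W_k$ has no zeros with $|\arg z|\leq\pi$. If
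$z=(-1)^kx^p$ is not in $(-\infty,0]$, then, with $|\arg z|<\pi$,
\begin{equation}\label{main}
\gamma_1(x)+\cdots+\gamma_k(x)=-\frac1{r(r+1)}\,\frac{\partial}{\partial\eta}\log|W_k(z)|.
\end{equation}
\end{theorem}

For $t>0$ we define
\begin{equation}\label{defrho}
\rho_k(t)=\frac1{2\pi}\,\frac{|W_{k-1}(t)W_{k+1}(t)|}{|W_k(te^{\pi\ii})|^2},\qquad 1\leq k\leq r.
\end{equation}
Let $L_N$ be the $N\times N$ matrix with $1$ in the positions $(j,j+1)$, with
$a_j$ in the positions $(j+r,j)$, and with zeros elsewhere. For $g\in\er$, its
periodic version $\widehat L_N(g)$ has $e^g$ in position $(j,j+1)$ and
$e^{-rg}a_j$ in position $(j+r,j)$ for $j=1,\ldots,N$, with indices taken modulo $N$.

\begin{theorem}\label{thm:dos} (Density of states)
The following hold almost surely as $N\to\infty$.
\begin{itemize}
\item[\rm(a)] The eigenvalues $x$ of $L_N$ satisfy $x^p\geq0$. The normalized
counting measure of the numbers $x^p$ converges weakly to
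$\frac1{rt}\,\partial_\eta\rho_1(t)\,\ud t$.
\item[\rm(b)] If $g_N\to g$, then the normalized eigenvalue counting measure of
$\widehat L_N(g_N)$ converges weakly to $\frac1{2\pi}\nabla^2U$, where
\begin{equation}\label{defU}
U(x)=\max_{0\leq k\leq p}\left(\Lambda_k(x)-(k-1)g\right).
\end{equation}
The limit is carried by the rays $x^p\in\er$ and the level curves $\gamma_k(x)=g$.
\end{itemize}
\end{theorem}

Theorems \ref{thm:lyap} and \ref{thm:dos} will be proved in Sections
\ref{sec:solve} and \ref{sec:dos}.

\begin{remark}
For $r=1$ we have $f(z)=e^{-z}\Psi(\eta,1;z)$, with $\Psi$ the Tricomi function,
and $\rho_1(t)=e^{-t}|\Gamma(\eta)\Psi(\eta,1;te^{\pi\ii})|^{-2}$. Part (a) then
reduces to the known density of states of Dyson's chain.
\end{remark}

\subsection{Spectral coordinates for Hessenberg matrices}\label{sub:coord}

There is no randomness in this subsection. Fix $n\geq1$ and put
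\[
\ell=nrp,\qquad n_k=n(p-k).
\]
The leading principal $k\times k$ minor of $M_\ell(x)$ is a polynomial
$Q_k(\zeta)$ in $\zeta=x^p$, see Lemma \ref{lem:minors}. In particular
$Q_1(x^p)=\det(x-L_\ell)$.

Let $\cD$ be the set of all arrays of positive numbers $t_{k,j}$, $m_{k,j}$, where
$1\leq k\leq r$ and $1\leq j\leq n_k$, such that $t_{k,1}<\cdots<t_{k,n_k}$. It has
dimension $\ell$. We write $w_{k,j}=(-1)^{k-1}t_{k,j}$ and
\[
\Delta_k=\prod_{j<j'}(t_{k,j'}-t_{k,j}),\quad
R_k=\prod_{j,j'}(t_{k,j}+t_{k+1,j'}),\quad
\tau_k=\prod_jt_{k,j},\quad \mathsf m_k=\prod_jm_{k,j},
\]
with $R_0=R_r=\tau_p=1$. On $\cD$ we consider
\begin{equation}\label{defK}
\Omega=\prod_{k,j}\frac{\ud t_{k,j}}{t_{k,j}}\frac{\ud m_{k,j}}{m_{k,j}},\qquad
K=\prod_{k=1}^r\tau_k^r\left(\frac{\Delta_k^2\,\mathsf m_k}{R_k}\right)^p,
\end{equation}
and the functions
\begin{equation}\label{defc}
c_i=\sum_{j_1,\ldots,j_i}m_{1,j_1}\prod_{k=2}^i\frac{t_{k-1,j_{k-1}}\,m_{k,j_k}}{t_{k-1,j_{k-1}}+t_{k,j_k}},
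\qquad 1\leq i\leq r.
\end{equation}

\begin{theorem}\label{thm:coord} (Change of variables)
Fix positive values of $a_{\ell-r+1},\ldots,a_\ell$. There is a diffeomorphism
from the set of positive vectors $(a_1,\ldots,a_{\ell-r},c_1,\ldots,c_r)$ onto
$\cD$ under which \eqref{defc} holds and
\begin{itemize}
\item[\rm(a)] the zeros of $Q_k$ are $w_{k,1},\ldots,w_{k,n_k}$, for $1\leq k\leq r$,
and $\sum_{j\leq\ell-r}a_j=\sum_jt_{1,j}$;
\item[\rm(b)] $\displaystyle\prod_{j\leq\ell-r}\frac{\ud a_j}{a_j}\prod_i\frac{\ud c_i}{c_i}=\Omega$
\quad and \quad
$\displaystyle\prod_{j\leq\ell-r}a_j^{np-\lceil j/r\rceil}\prod_ic_i^{np}=K$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:coord}. Powers of $K$ contain the interaction of
the $A_r$ Selberg integrals \cite{Warnaar}, with consecutive levels placed on
opposite half-lines. Our coordinates are poles and residues of quotients of flag
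minors. Coordinates of this kind are used on zastava spaces, see \cite{FKRD}, but
we will not need that theory.

\subsection{Equilibrium problem}

For measures on $\er$ we use the spherical logarithmic energy, as in \cite{HK},
\[
I(\sigma,\sigma')=\iint\log\frac{\sqrt{(1+w^2)(1+w'^2)}}{|w-w'|}\,\ud\sigma(w)\,\ud\sigma'(w').
\]
Put $V(t)=t-\frac{p\eta}2\log(1+t^2)$. Call $(\sigma_1,\ldots,\sigma_r)$
\emph{admissible} if each $\sigma_k=h_k(|w|)\,\ud w/|w|$ is a positive measure of
mass $(p-k)\eta$ on $(-1)^{k-1}(0,\infty)$, and if $I(\sigma_k,\sigma_k)$,
$\int|\log h_k|\,\ud\sigma_k$ and $\int w\,\ud\sigma_1$ are finite.

\begin{theorem}\label{thm:eq} (Equilibrium problem)
Among admissible vectors, the functional
\[
\mathcal E(\sigma)=\sum_{k=1}^rI(\sigma_k,\sigma_k)-\sum_{k=1}^{r-1}I(\sigma_k,\sigma_{k+1})
+\int V\,\ud\sigma_1+\sum_{k=1}^r\int\log h_k\,\ud\sigma_k
\]
has a unique minimizer, and it is given by $h_k=\rho_k$.
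\end{theorem}

By Theorem \ref{thm:dos}(a), the density of states of $L_N$ is thus obtained by
differentiating the first component of the minimizer with respect to $\eta$.
Theorem \ref{thm:eq} will be proved in Section \ref{sub:eq}.

\subsection{Motivation: The Itoh-Narita-Bogoyavlensky lattices}

We now express the two models of \cite{GGGM} in terms of $\widehat L_N$. In both,
the variables $u_j>0$ are $N$-periodic and $\alpha,\beta>0$ are parameters.

\subsubsection*{The additive lattice}
The equations are $\dot u_j=u_j\sum_{i=1}^r(u_{j+i}-u_{j-i})$. The Lax matrix has
$1$ in position $(j,j+1)$ and $u_j$ in position $(j+r,j)$, and the Gibbs measure is
proportional to $\prod u_j^{\alpha-1}e^{-\beta u_j}\,\ud u_j$. With $a_j=\beta u_j$
the Lax matrix equals $\beta^{-1/p}\widehat L_N(g)$, where
\[
\eta=\alpha,\qquad g=\frac1p\log\beta.
\]

\subsubsection*{The multiplicative lattice}
The equations are $\dot u_j=u_j(\prod_{i=1}^ru_{j+i}-\prod_{i=1}^ru_{j-i})$. The
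Lax matrix has $u_j$ in position $(j,j+1)$ and $1$ in position $(j+r,j)$. The Gibbs
measure is proportional to $\prod u_j^{\alpha-1}e^{-a_j}\,\ud u_j$, where
$a_j=\beta u_j\cdots u_{j+r-1}$. We take $N$ coprime to $r$, so that
$\log u\mapsto\log a$ is an invertible affine map. Then the $a_j$ are independent
gamma variables with parameter $\alpha/r$. A diagonal similarity that makes the
superdiagonal constant turns the Lax matrix into $\beta^{-1/p}\widehat L_N(g_N)$,
with $g_N=\frac1{rN}\sum\log a_j-\frac1{rp}\log\beta$. So in this case
\[
\eta=\frac\alpha r,\qquad g=\frac{\psi(\eta)}r-\frac{\log\beta}{rp}.
\]

In both cases Theorem \ref{thm:dos}(b) shows that the density of states exists,
as a limit in probability. Up to the dilation by $\beta^{-1/p}$, it is given by
\eqref{main} and \eqref{defU}.

\subsection{Outline of the paper}

Section \ref{sec:coord} establishes the change of variables. Section \ref{sec:avg}
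introduces the slowly varying model and derives equations for its averaged
measures. We solve these in Section \ref{sec:solve}, which gives Theorems
\ref{thm:lyap} and \ref{thm:eq}. Section \ref{sec:dos} deals with the density of states.

\section{Proof of Theorem \ref{thm:coord}}\label{sec:coord}

In this section the $a_j$ are arbitrary nonzero real numbers, and Jacobians are
taken in absolute value.

\subsection{The minors of the transfer matrix}\label{sub:particles}

Index $\wedge^kT$ by the $k$-subsets of $[p]$. Reading off the rows of $T$, we see
that $(\wedge^kM_N)_{S,S'}$ is the total weight of the following \emph{histories}.
We start with $k$ particles on the sites $S$. At time $j=1,\ldots,N$ the particle
at site $j$, if there is one, makes one of two jumps:
\begin{itemize}
\item a \emph{short jump} to $j+1$, allowed only if that site is empty, with weight $x$;
\item a \emph{long jump} to $j+p$, with weight $(-1)^ka_j$.
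\end{itemize}
The particles must end on $N+S'$. Just before time $j$ they all lie in the window
$\{j,\ldots,j+r\}$. The numbers $\mathsf s$ and $\mathsf l$ of short and long jumps satisfy
\begin{equation}\label{count}
\mathsf s+p\,\mathsf l=kN+\textstyle\sum S'-\sum S,
\end{equation}
where $\sum S$ is the sum of the elements of $S$.

Let $\iota(j)\in[r]$ and $\kappa(j)\in[p]$ be the residues of $j$ modulo $r$ and
$p$. For $1\leq k\leq i\leq p$ put
$Q_{i,k}=x^{i-k}(\wedge^kM_\ell)_{[k-1]\cup\{i\},[k]}$, so that $Q_{k,k}=Q_k$.

\begin{lemma}\label{lem:minors}
$Q_{i,k}$ is a polynomial in $\zeta$ of degree at most $n_k$, and $Q_{i,k}(0)=0$
if $i>k$. The coefficients of $\zeta^0$ and $\zeta^{n_k}$ in $Q_k$ are
\[
\pm\prod_{j\leq\ell,\ \kappa(j)\leq k}a_j\qquad\text{and}\qquad\pm\prod_{j\leq\ell,\ \iota(j)<k}a_j.
\]
\end{lemma}

\begin{proof}
By \eqref{count} we have $\mathsf s+i-k\equiv0$ modulo $p$. So $Q_{i,k}$ is a
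polynomial in $\zeta$, divisible by $\zeta$ if $i>k$. The history without short
jumps gives the constant term of $Q_k$.

Now follow the $p-k$ holes in the window, through their positions
$d\in\{0,\ldots,r\}$ relative to its left end. In one time step $d$ decreases by
one, with two exceptions. A hole at $d=0$ goes to $d=r$, and a hole at $d=1$ goes
to $d=r$ if a short jump takes place. Thus a hole that is used for a short jump is
back at $d=1$ after $r$ steps, and a hole that is at $d=1$ and is not used is back
after $p$ steps. Each hole is therefore used at most $\ell/r=np$ times. This gives
$\mathsf s\leq pn_k$, and the degree bound follows since $i-k<p$.

A hole that misses one opportunity is used fewer than $np$ times, because
$1+(np-1)r+p>\ell$. For $Q_k$ the holes start at $d=k,\ldots,r$. So there is exactly
one history with $\mathsf s=pn_k$, and its long jumps are at the times $j$ with $\iota(j)<k$.
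\end{proof}

\subsection{Moments as functions on $\cD$}

Put $F_{i,i}=1$ and define, by downward recursion on $k<i\leq p$,
\begin{equation}\label{defF}
m^{(i)}_{k,j}=m_{k,j}F_{i,k+1}(w_{k,j}),\qquad
F_{i,k}(\zeta)=\sum_{j=1}^{n_k}\frac{\zeta\,m^{(i)}_{k,j}}{\zeta-w_{k,j}}.
\end{equation}
All $m^{(i)}_{k,j}$ are positive. The \emph{moments}
$c_{i,u}=\sum_jm^{(i+1)}_{1,j}t_{1,j}^u$ are the coefficients of $\zeta^{-u}$ in
$F_{i+1,1}$, and $c_{i,0}=c_i$. We put $H_p=1$ and
\[
H_k=\Delta_k\left|\det\left(m^{(i)}_{k,j}w_{k,j}^u\right)\right|,
\]
where the rows are indexed by $j$, and the columns by $k<i\leq p$ and $0\leq u<n$.

\begin{lemma}\label{lem:jac1}
All $H_k$ are positive, and
\begin{equation}\label{jac1}
K=\frac{H_1^p\,\tau_1^r}{\tau_2\cdots\tau_r},\qquad
\prod_{i=1}^r\prod_{u=0}^{np-1}\ud c_{i,u}=K\,\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Take the factor $m_{k,j}$ out of row $j$ in $H_k$. The columns with $i=k+1$ become
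the functions $w^u$, $u<n$, evaluated at $w=w_{k,j}$. Modulo these, the other
columns become $\sum_{j'}m^{(i)}_{k+1,j'}w_{k+1,j'}^{u+1}/(w-w_{k+1,j'})$. The
Cauchy-Vandermonde determinant of the functions $w^u$ and $1/(w-w_{k+1,j'})$ is
$\pm\Delta_k\Delta_{k+1}/R_k$. Hence
\begin{equation}\label{Hrec}
H_k=\frac{\Delta_k^2\,\mathsf m_k}{R_k}\,\tau_{k+1}H_{k+1},
\end{equation}
which gives the positivity and the first identity.

Let $q=p-k$, and regard the $w_{k,j}$ and $m^{(i)}_{k,j}$ as $(q+1)n_k$ independent
variables. We claim that the functions
\begin{equation}\label{lev}
\sum_jm^{(i)}_{k,j}w_{k,j}^u,\qquad k<i\leq p,\quad 0\leq u<n_k+n,
\end{equation}
have Jacobian $\Delta_k^{q+1}H_k$. Let $P$ be the monic polynomial whose zeros are
the $w_{k,j}$ at the point under consideration. For $u\geq n_k$ we may replace $w^u$
by $w^{u-n_k}P(w)$. The Jacobian matrix becomes block triangular. It has $q$
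Vandermonde blocks and one block with entries
$m^{(i)}_{k,j}w_{k,j}^{u-n_k}P'(w_{k,j})$, whose determinant is $\pm\Delta_kH_k$.
This proves the claim.

For $k\geq2$, fix the $w_{k-1,j'}$ and let $\Pi(w)=\prod_{j'}(w_{k-1,j'}-w)$, which
has degree $n_k+n$. The values $F_{i,k}(w_{k-1,j'})/w_{k-1,j'}$ are linear
combinations of the functions \eqref{lev} formed with the weights
$m^{(i)}_{k,j}/\Pi(w_{k,j})$. For each $i$ the matrix of coefficients is that of the
polynomials $\Pi(w)/(w_{k-1,j'}-w)$, with determinant $\pm\Delta_{k-1}$. The change
of weights has Jacobian $R_{k-1}^{-q}$ and divides $H_k$ by $R_{k-1}$. So the values
$F_{i,k}(w_{k-1,j'})$ have Jacobian
\[
(\tau_{k-1}\Delta_{k-1})^q\,\Delta_k^{q+1}H_k\,R_{k-1}^{-q-1}.
\]
Finally, by \eqref{defF}, the weights $m^{(i)}_{k,j}$ have Jacobian
$\mathsf m_k^{q-1}$ with respect to the $m_{k,j}$ and the values
$F_{i,k+1}(w_{k,j})$, $i\geq k+2$. Multiplying over all levels we find
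\[
\prod\ud c_{i,u}=\prod_{k=1}^rH_k\left(\frac{\Delta_k^2\,\mathsf m_k\,\tau_k}{R_k}\right)^{p-k}\Omega.
\]
By \eqref{Hrec} the product telescopes to $H_1^p\tau_1^r/(\tau_2\cdots\tau_r)$.
\end{proof}

\subsection{Moments as functions of the matrix entries}

Let $P_{i,u}=(L_\ell^{pu+i-1})_{1,i}$ for $1\leq i\leq r$. This is a sum over paths
from $1$ to $i$ with $ru+i-1$ steps $j\to j+1$ of weight one and $u$ steps
$j+r\to j$ of weight $a_j$; compare \cite{AKV}. The first column of $M_\ell$ consists
of the values $y_1,\ldots,y_p$ of the solution of \eqref{rec} with $y_{\ell+1}=1$ and
$y_j=0$ for $j>\ell+1$. By \eqref{rec}, the first row of $(x-L_\ell)^{-1}$ is
$(y_2,\ldots,y_{\ell+1})/y_1$. Hence
\begin{equation}\label{weyl}
\frac{Q_{i+1,1}}{Q_1}=\sum_{u\geq0}P_{i,u}\zeta^{-u},\qquad P_{i,0}=1.
\end{equation}
Put $J=\prod_{j\leq\ell}|a_j|^{np-\lceil j/r\rceil}$, and let $\tilde\tau_k$ be the
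modulus of the product of the zeros of $Q_k$.

\begin{lemma}\label{lem:jac2}
The map $(a_j)_{j\leq\ell-r}\mapsto(P_{i,u})_{1\leq u<np}$ is injective and
birational, and $\prod\ud P_{i,u}=J\prod\ud a_j/|a_j|$. Moreover
\begin{equation}\label{mono}
J=\frac{\tilde H^p\,\tilde\tau_1^r}{\tilde\tau_2\cdots\tilde\tau_r},\qquad
\tilde H=\left|\det(P_{i,u+v})\right|,
\end{equation}
where the rows are indexed by $1\leq i\leq r$, $0\leq u<n$, and the columns by $0\leq v<nr$.
\end{lemma}

\begin{proof}
Let $j=i+r(u-1)$ with $1\leq u<np$. Separating the path that makes all its up steps
first, we get
\begin{equation}\label{tri}
P_{i,u}=a_ia_{i+r}\cdots a_j+\text{a polynomial in }a_1,\ldots,a_{j-1}.
\end{equation}
This triangular form gives the first two assertions.

Next, $P_{i,u+v}=\sum_{v'}(L_\ell^{pv})_{1,1+pv'}(L_\ell^{pu+i-1})_{1+pv',i}$. The first
factor vanishes for $v'>v$ and is $1$ for $v'=v$. The second vanishes for
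$v'>ru+i-1$, and for $v'=ru+i-1$ it is $\prod_{e=0}^{pu+i-2}a_{i+re}$. So $\tilde H$ is
the modulus of the product of these monomials.

Write $j=i+re$ with $i=\iota(j)$, and let $b=\kappa(j)$. The exponent of $|a_j|$ in
$\tilde H$ is $n-\lceil(e+2-i)/p\rceil$, and $e+2-i\equiv2-b$ modulo $p$. Its exponent
in $\tilde H^p$ is therefore $np-e+i-b-p\,\delta_{b,1}$. By Lemma \ref{lem:minors} its
exponent in $\tilde\tau_k$ is $\mathbf 1_{b\leq k}-\mathbf 1_{i<k}$. This gives
$r\delta_{b,1}$ in $\tilde\tau_1^r$, and $i-b+1-\delta_{b,1}$ in
$\tilde\tau_2\cdots\tilde\tau_r$. The total is $np-e-1=np-\lceil j/r\rceil$.
\end{proof}

\subsection{The bijection}

Let $\cD_0\subset\cD$ be given by $c_1=\cdots=c_r=1$. We say that
$a=(a_j)_{j\leq\ell-r}$ \emph{matches} a point of $\cD_0$ if $c_{i,u}=P_{i,u}$ for all
$i$ and all $u<np$.

\begin{lemma}\label{lem:match}
If $a$ matches a point of $\cD_0$, then the zeros of $Q_k$ are the $w_{k,j}$, and
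$F_{i,k}=Q_{i,k}/Q_k$ for all $k<i$. Moreover $K=J$.
\end{lemma}

\begin{proof}
We use induction on $k$. With $Q_0=1$, put
\[
\Phi_i=\frac{Q_{i,k}-Q_kF_{i,k}}{\zeta\,Q_{k-1}},\qquad k<i\leq p.
\]
We claim that $\Phi_i$ has poles only at the $w_{k,j}$, and that
$\Phi_i=\mathcal O(\zeta^{-n-1})$ at infinity. The numerator vanishes at $0$, so for
$k=1$ the claim follows from \eqref{weyl}. For $k\geq2$, the three-term Pl\"ucker
relation shows that $Q_{k,k-1}Q_{i,k}=Q_{i,k-1}Q_k$ at the zeros of $Q_{k-1}$. At
such a zero $w$, the induction hypothesis and \eqref{defF} give $Q_{k,k-1}(w)\neq0$
and $Q_{i,k-1}(w)/Q_{k,k-1}(w)=F_{i,k}(w)$. So the numerator vanishes at $w$. The
decay follows from Lemma \ref{lem:minors}, since $n_{k-1}=n_k+n$.

For $u<n$ the residues of $\zeta^u\Phi_i$ now add up to zero:
\[
\sum_jm^{(i)}_{k,j}w_{k,j}^u\,\frac{Q_k(w_{k,j})}{Q_{k-1}(w_{k,j})}=0.
\]
Since $H_k\neq0$, all $Q_k(w_{k,j})$ vanish. Then $\Phi_i$ has no poles, so $\Phi_i=0$.

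In particular $\tau_k=\tilde\tau_k$. Multiplying the matrix in $H_1$ by a Vandermonde
matrix shows that $H_1=\tilde H$. Thus $K=J$ by \eqref{jac1} and \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coord}]
By Lemma \ref{lem:jac1} the moments are local coordinates on $\cD_0$. So by Lemma
\ref{lem:jac2} a dense subset of $\cD_0$ is matched by vectors $a$ with nonzero
entries. Let $O$ be an open orthant that contains such a vector. The set of
$a\in O$ that match a point of $\cD_0$ is open.

It is also closed in $O$. Indeed, let $a$ vary in a compact subset of $O$. By Lemmas
\ref{lem:minors} and \ref{lem:match}, the $t_{k,j}$ stay in a compact subset of
$(0,\infty)$, and $\sum_jm_{k,j}=(Q_{k+1,k}/Q_k)(\infty)$ stays bounded. Since $K=J$ is
bounded below, so are the $\Delta_k$ and the $m_{k,j}$. The matched points therefore
stay in a compact subset of $\cD_0$.

Hence every $a\in O$ matches a point, and so the $P_{i,u}$ with $u<np$ are positive on
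$O$. Letting $|a_j|\to\infty$ in \eqref{tri}, we see by induction on $j$ that $O$ is
the positive orthant. The matched point is unique by Lemma \ref{lem:match}, and it
determines $a$ by Lemma \ref{lem:jac2}. The subleading coefficient of $Q_1$ gives
$\sum_{j\leq\ell-r}a_j=\sum_jt_{1,j}$. This identity and $J=K$ keep $a$ in a compact
subset of $O$ when the matched point stays in a compact set. The set of matched points
is thus closed as well as dense. So matching is a diffeomorphism from $O$ onto $\cD_0$.

Given positive $c_1,\ldots,c_r$, we now multiply each $m_{k,j}$ by $c_k/c_{k-1}$, where
$c_0=1$. This parametrizes $\cD$. It gives $c_{i,u}=c_iP_{i,u}$ and
$K=J\prod c_i^{np}$. By Lemma \ref{lem:jac2},
\[
\prod\ud c_{i,u}=J\prod_ic_i^{np}\,\prod_j\frac{\ud a_j}{a_j}\prod_i\frac{\ud c_i}{c_i},
\]
and comparison with \eqref{jac1} completes the proof.
\end{proof}

\section{Hessenberg matrices with slowly varying entries}\label{sec:avg}

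From now on the $a_j$ are positive, and $1\leq k\leq r$.

\subsection{Some generalities}

For $z>0$, let $A_j=A_j(z)$ be the nonnegative matrix obtained from
$\wedge^kT(x,a_j)$ by giving the two jumps the weights $z^{1/p}$ and $a_j$. For an
interval $I$ we write $A_I=\prod_{j\in I}A_j$. If $(-1)^kx^p=z$, then
$x^{\mathsf s}(-1)^{k\mathsf l}=x^{\mathsf s+p\mathsf l}z^{-\mathsf l}$. By \eqref{count} there is
then no cancellation between histories. So the entries and the trace of
$\wedge^kM_N$ have the same moduli as those of $A_{[N]}$. In particular, by Theorem
\ref{thm:coord},
\begin{equation}\label{defq}
q(z):=(A_{[\ell]})_{[k],[k]}=\text{const}\cdot\prod_j(z+t_{k,j}).
\end{equation}

Modulo $p$, a long jump leaves a particle in place and a short jump moves it one step
along a ring. Any configuration of $k<p$ particles on the ring can be reached from any
other by such steps. So there is a multiple $m_0$ of $rp$ such that $A_I$ has positive
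entries when $|I|\geq m_0$.

\begin{lemma}\label{lem:glue}
Let $|I|\geq2m_0$, and let $\partial_I$ be the sum of $1+|\log a_j|$ over the first and
the last $m_0$ indices of $I$. The logarithms of any two entries of $A_I$ differ by at
most $C(z)\partial_I$. Each of them is a $1$-Lipschitz function of each $\log a_j$.
\end{lemma}

\begin{proof}
The products of the first and of the last $m_0$ factors have all entries between
$e^{-C\partial_I}$ and $e^{C\partial_I}$. This gives the first claim. The second holds
because each entry is affine in $a_j$ with nonnegative coefficients.
\end{proof}

Suppose the $a_j$ are independent gamma variables with a common parameter $s$. Write
$\lambda_k(z;s)$ for the value of $\Lambda_k(x)$ at $(-1)^kx^p=z>0$. By Lemma
\ref{lem:glue}, $N^{-1}$ times the logarithm of any entry of $A_{[N]}$ tends to
$\lambda_k(z;s)$ almost surely. If gamma variables with parameters $s>s'$ are coupled
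monotonically, then
\begin{equation}\label{couple}
\EE|\log a-\log a'|=\psi(s)-\psi(s').
\end{equation}
Hence $\lambda_k(z;s)$ is continuous in $s>0$.

\begin{lemma}\label{lem:span}
Let $x\neq0$. For a finite sequence $\mathbf b$ of positive numbers whose length is a
multiple of $rp$, let $X(\mathbf b)=\wedge^k(T(x,b_1)T(x,b_2)\cdots)$. The rows of index
$[k]$ of these matrices span the whole space, and so do their columns of index $[k]$.
\end{lemma}

\begin{proof}
The span of the $X(\mathbf b)$ contains the coefficient of each monomial in the $b_j$.
Such a monomial prescribes the times of the long jumps, so it determines the history
from its starting set. Since every set can be reached from $[k]$, the rows span.

For the columns, let $\varphi=(\varphi_S)$ be a nonzero row vector, and choose $S$ in its
support with $\sum S$ minimal. Take a history from $S$ to $[k]$ without short jumps in the
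first $p$ steps. Suppose a history from $S'$ has the same long jumps. In the first $p$
steps a particle makes at most one long jump, so each particle of $S'$ makes exactly one,
from a site in $S$. Before that it can only have moved to the right. Hence $S'=S$ or
$\sum S'<\sum S$. The corresponding monomial thus has a nonzero coefficient in
$(\varphi X(\mathbf b))_{[k]}$, and $\varphi$ does not annihilate all the columns.
\end{proof}

\subsection{The frozen measures}

The function $t\mapsto\log\frac{|z+t|}{1+t}$ is continuous on the compact space
$[0,\infty]$ when $z\notin(-\infty,0]$. A measure of given mass on $[0,\infty]$ is
determined by the integrals of these functions for rational $z>0$. Indeed, the derivative
in $z$ is the Stieltjes transform of its restriction to $[0,\infty)$. So convergence of
these integrals implies weak convergence.

\begin{proposition}\label{prop:frozen}
Let the $a_j$ be independent gamma variables with parameter $s\in(0,\eta]$. As
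$n\to\infty$, the measure $\ell^{-1}\sum_j\delta_{t_{k,j}}$ converges weakly, almost
surely, to a nonrandom measure $\nu_k^s$ on $(0,\infty)$ of mass $(p-k)/(rp)$. It depends
continuously on $s$, and
\begin{equation}\label{tails}
\int|\log t|\,\ud\nu_k^s\leq\frac{C(\eta)}s,\qquad\int t\,\ud\nu_1^s\leq s.
\end{equation}
If $z=(-1)^kx^p\notin(-\infty,0]$, then
\begin{equation}\label{thouless}
\Lambda_k(x)=\lambda_k(1;s)+\int\log\frac{|z+t|}{1+t}\,\ud\nu_k^s(t).
\end{equation}
\end{proposition}

\begin{proof}
For $z>0$ we have $\ell^{-1}\log q(z)\to\lambda_k(z;s)$. By \eqref{defq} this gives
convergence on $[0,\infty]$, formula \eqref{thouless} for $z>0$, and continuity in $s$.
Since $q(1)\leq\prod(1+a_j)$, Lemma \ref{lem:minors} gives
\[
\sum_j|\log t_{k,j}|\leq\sum_j\log\left((1+t_{k,j})(1+t_{k,j}^{-1})\right)
\leq2\sum_{j\leq\ell}\left(\log(1+a_j)+|\log a_j|\right).
\]
Together with Theorem \ref{thm:coord}(a) and the law of large numbers, this proves
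\eqref{tails}. In particular there is no mass at $0$ or $\infty$.

Let $z\notin(-\infty,0]$. We now know that $\ell^{-1}\log|Q_k(x^p)|$ tends to the right
hand side of \eqref{thouless}. The same holds if fixed sequences $\mathbf b,\mathbf b'$ as
in Lemma \ref{lem:span} are attached to the two ends of $(a_1,\ldots,a_\ell)$. Indeed,
Theorem \ref{thm:coord} still applies, and by Lemma \ref{lem:glue} the limit for $z>0$ is
unchanged. By Lemma \ref{lem:span}, the maximum of the moduli of finitely many of these
modified minors is comparable to $\|{\wedge^k}M_\ell(x)\|$. This proves \eqref{thouless}.
\end{proof}

\subsection{The averaged measures}

We now take independent gamma variables $a_j$ with the slowly varying parameters
\begin{equation}\label{slow}
\eta_j=\eta\left(1-\frac{\lceil j/r\rceil}{np}\right),\qquad j\leq\ell-r,
\end{equation}
and we set $a_j=1$ for $j>\ell-r$. Let $\mu_{k,n}=\frac\eta n\sum_j\delta_{t_{k,j}}$.

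\begin{proposition}\label{prop:avg}
As $n\to\infty$, the measure $\mu_{k,n}$ converges weakly in probability to
\begin{equation}\label{defmu}
\mu_k=rp\int_0^\eta\nu_k^s\,\ud s.
\end{equation}
\end{proposition}

\begin{proof}
Fix $z>0$. Let $I_*$ consist of the last $\lfloor\epsilon\ell\rfloor$ indices, and divide
the remaining ones into intervals $I_1,\ldots,I_m$ of nearly equal length. By Lemma
\ref{lem:glue},
\[
\log q(z)=\sum_{b=1}^m\log(A_{I_b})_{[k],[k]}+\log\sum_S(A_{I_*})_{S,[k]}
+\mathcal O\Big(\sum_b\partial_{I_b}\Big).
\]
The error term has bounded expectation as $n\to\infty$. The sum over $S$ is a polynomial
in $z^{1/p}$ of degree at most $\epsilon\ell$ with nonnegative coefficients. So its
logarithm changes by at most $\epsilon\ell|\log z|$ when $z$ is replaced by $1$.

On each $I_b$ we freeze the parameter. By Lemma \ref{lem:glue} and \eqref{couple}, the
expected error is at most $|I_b|$ times the oscillation of $\psi(\eta_j)$ on $I_b$. Let
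$n\to\infty$, then $m\to\infty$, and then $\epsilon\to0$. Since
$|\lambda_k(z;s)-\lambda_k(1;s)|\leq|\log z|$, we obtain in probability
\[
\frac1\ell\log\frac{q(z)}{q(1)}\to\frac1\eta\int_0^\eta\left(\lambda_k(z;s)-\lambda_k(1;s)\right)\ud s.
\]
As $\eta/n=rp\eta/\ell$, the proposition follows from \eqref{defq} and \eqref{thouless}.
\end{proof}

For $z\notin(-\infty,0]$ put
\[
G_k(z)=\int\frac z{z+t}\,\ud\mu_k(t),\qquad B_k(z)=G_{k-1}(z)+G_{k+1}(z)+\delta_{k,1}z,
\]
where $G_0=G_p=0$.

\begin{proposition}\label{prop:loop} (Loop equations)
For $z\notin(-\infty,0]$,
\begin{equation}\label{loop}
G_k(z)^2-\vartheta G_k(z)=\int\frac z{z+t}\,B_k(t)\,\ud\mu_k(t).
\end{equation}
\end{proposition}

\begin{proof}
Add to the model \eqref{slow} independent variables $c_i$ with density $(1+c)^{-2}$. By
Theorem \ref{thm:coord}, the resulting probability measure on $\cD$ has density
\[
\mathcal P=\text{const}\cdot K^{\eta/(np)}\,e^{-\sum_jt_{1,j}}\prod_i\frac{c_i^{1-\eta}}{(1+c_i)^2}
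\]
with respect to $\Omega$. Let $z>0$ and $\phi(t)=z/(z+t)$. Write $t_j=t_{k,j}$, and consider
the complete vector field $\mathcal X=\sum_jt_j\phi(t_j)\,\partial/\partial t_j$ on $\cD$.
Its divergence with respect to $\Omega$ is $\sum_jt_j\phi'(t_j)$, and
$t\phi'(t)=-\vartheta\phi$, where $\vartheta$ acts on $z$.

Each term of the positive sum \eqref{defc} has logarithmic derivative at most $2$ in modulus
along $\mathcal X$. So $|\mathcal X\log c_i|\leq2$. Also
\[
\frac{t\phi(t)-t'\phi(t')}{t-t'}=\phi(t)\phi(t').
\]
It follows from \eqref{defK} that
\[
\mathcal X\log\mathcal P=\frac\eta n\sum_{j,j'}\phi(t_j)\phi(t_{j'})
-\sum_j\phi(t_j)B_{k,n}(t_j)+\mathcal O(1),
\]
where $B_{k,n}$ is defined like $B_k$, with the measures $\mu_{k\pm1,n}$. The error is bounded
uniformly on $\cD$ and in $n$.

For fixed $n$, the function $\operatorname{div}\mathcal X+\mathcal X\log\mathcal P$ is bounded.
Differentiating the total mass along the flow of $\mathcal X$ therefore shows that its
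expectation is zero. Multiply by $\eta/n$ and let $n\to\infty$. The integrands $\phi(t)$,
$t\phi'(t)$, $t\phi(t)$ and $\phi(t)\,t/(t+t')$ are bounded and continuous for $t,t'>0$, and the
limit measures have no mass at $0$ or $\infty$. So Proposition \ref{prop:avg} gives
\eqref{loop} for $z>0$, and the general case follows by analyticity.
\end{proof}

\section{Proofs of Theorems \ref{thm:lyap} and \ref{thm:eq}}\label{sec:solve}

Put $Y_0=Y_p=1$ and, for $1\leq k\leq r$ and $|\arg z|<\pi$,
\begin{equation}\label{defY}
Y_k(z)=\exp\left(-\int\log\frac{z+t}{1+t}\,\ud\mu_k(t)\right).
\end{equation}
Then $\vartheta Y_k=-G_kY_k$. By \eqref{thouless} and \eqref{defmu},
\begin{equation}\label{dY}
\frac{\partial}{\partial\eta}\log|Y_k(z)|=-rp\left(\Lambda_k(x)-\lambda_k(1;\eta)\right),
\qquad z=(-1)^kx^p,
\end{equation}
and $Y_k(z)\to1$ as $\eta\to0$.

\subsection{Calculation of $Y_1$}

\begin{lemma}\label{lem:top}
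For $z>0$ we have $f(z)>0$ and $\partial_\eta\log f(z)=-rp\,\lambda_1(z;\eta)$.
\end{lemma}

\begin{proof}
For $k=1$ the matrices $A_j$ describe the recurrence $y_j=z^{1/p}y_{j+1}+a_jy_{j+p}$. For a
positive solution, the ratios $v_j=z^{-1/p}y_j/y_{j+1}$ satisfy
\begin{equation}\label{ratio}
a_j=z(v_j-1)v_{j+1}\cdots v_{j+r}.
\end{equation}
Give $(v_1,\ldots,v_r)\in(1,\infty)^r$ the density
\[
\frac1Z\prod_{i=1}^r(v_i-1)^{\eta-1}v_i^{-\eta}\;e^{-zv_1\cdots v_r},
\]
and define $v_0$ by \eqref{ratio}, with an independent gamma variable $a_0$. The joint density
of $(v_0,\ldots,v_r)$ is then proportional to $\prod_{i=0}^r(v_i-1)^{\eta-1}e^{-zv_0\cdots v_r}$.
This is symmetric, so the chosen law is stationary. Hence
$\lambda_1=\frac1p\log z+\EE\log v_0$, by Lemma \ref{lem:glue}.

The Mellin transform of $Z$ as a function of $z$ is
$\Gamma(\xi)\left(\Gamma(\eta)\Gamma(\xi)/\Gamma(\xi+\eta)\right)^r$. So $Z=\Gamma(\eta)^rf(z)$, and
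\[
\partial_\eta\log f=r\left(\EE\log(v_0-1)-\EE\log v_0-\psi(\eta)\right).
\]
By \eqref{ratio} we have $\psi(\eta)=\log z+\EE\log(v_0-1)+r\,\EE\log v_0$. The lemma follows.
\end{proof}

Integrating \eqref{dY} from $\eta=0$, and using $f(z;0)=e^{-z}$, we find that $Y_1(z)$ is a
constant multiple of $e^zf(z)$.

\subsection{Calculation of the other $Y_k$}

\begin{lemma}\label{lem:zero}
For $1\leq k\leq p$ the function $W_k$ is not identically zero, and
$\partial_\eta\log|W_k(z)|\to-rk\,\psi(\eta)$ as $z\downarrow0$.
\end{lemma}

\begin{proof}
Taking the residue at $\xi=0$ in \eqref{deff} gives $f(z)=\Pi(\log z)+\mathcal O(|z|^{1/2})$, for
bounded $\arg z$. This may be differentiated in $\log z$ and $\eta$. The polynomial $\Pi$ has
degree $r$ and leading coefficient $(-1)^r/(r!\,\Gamma(\eta)^r)$. By taking divided differences we
turn $k$ distinct translates of $\Pi$ into polynomials of degrees $r,r-1,\ldots,r-k+1$. Their
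Wronskian has degree $k(p-k)$ and leading coefficient $C_k\Gamma(\eta)^{-rk}$, where $C_k\neq0$ does
not depend on $\eta$.
\end{proof}

\begin{proposition}\label{prop:Y}
For $1\leq k\leq p$, the function $Y_k(z)$ is a nonzero constant multiple of
$e^{(-1)^{k-1}z}W_k(z)$. For $k\leq r$ we have $W_k(te^{\pm\pi\ii})\neq0$ for $t>0$, and
$\ud\mu_k=\rho_k(t)\,\ud t/t$.
\end{proposition}

\begin{proof}
Let $k\leq r$. For nonreal $z$, the right hand side of \eqref{loop} equals
$B_k(-z)G_k(z)+D_k(z)$, where
\[
D_k(z)=z\int\frac{B_k(t)-B_k(-z)}{z+t}\,\ud\mu_k(t)
\]
is analytic in $\cee\setminus[0,\infty)$. So \eqref{loop} is the linear equation
\[
\vartheta^2Y_k+B_k(-z)\,\vartheta Y_k-D_k(z)Y_k=0,
\]
whose coefficients are analytic across the negative axis. Thus $Y_k$ can be continued across that
axis from both sides. The functions $Y_k^\pm(t)=Y_k(te^{\pm\pi\ii})$ solve the same equation, and
Abel's formula gives
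\begin{equation}\label{abel}
\Wr(Y_k^+,Y_k^-)(t)=C\,e^{-\delta_{k,1}t}\,Y_{k-1}(t)Y_{k+1}(t)
\end{equation}
for some constant $C$. On the other hand, Jacobi's identity for Wronskians, applied to
\eqref{defW}, reads
\begin{equation}\label{jacobi}
\Wr\left(W_k(te^{\pi\ii}),W_k(te^{-\pi\ii})\right)=\pm W_{k-1}(t)W_{k+1}(t).
\end{equation}

We know the first assertion for $k=1$. Assume it up to $k$. Then the left hand side of
\eqref{abel} is a nonzero multiple of $e^{2(-1)^kt}W_{k-1}W_{k+1}$. By Lemma \ref{lem:zero} this is
not identically zero, so $C\neq0$. Dividing by $e^{-\delta_{k,1}t}Y_{k-1}$ gives the assertion for
$k+1$.

For $t>0$ the right hand side of \eqref{abel} does not vanish, and $Y_k^-(t)$ is the complex
conjugate of $Y_k^+(t)$. Hence $Y_k^\pm(t)\neq0$. By Stieltjes inversion, the density of $\mu_k$ with
respect to $\ud t/t$ is
\begin{equation}\label{density}
\frac{|G_k(te^{\pi\ii})-G_k(te^{-\pi\ii})|}{2\pi}=\frac{|\Wr(Y_k^+,Y_k^-)(t)|}{2\pi|Y_k^+(t)|^2},
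\end{equation}
and this equals $\rho_k(t)$ by \eqref{jacobi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
The absence of zeros follows from \eqref{defY} and Proposition \ref{prop:Y}. By \eqref{dY}, the two
sides of \eqref{main} differ by a quantity that does not depend on $z$. Let $z\downarrow0$. By Lemma
\ref{lem:zero} the right hand side tends to $\frac kp\psi(\eta)$.

The constant term in Lemma \ref{lem:minors} shows that $\lambda_k(z;\eta)\geq\frac kp\psi(\eta)$.
Moreover $\Lambda_k=\inf_NN^{-1}\EE\log\|{\wedge^k}M_N\|$ is upper semicontinuous. We have
$\Lambda_k(0)=\frac kp\psi(\eta)$, because $M_p(0)$ is diagonal with entries $-a_1,\ldots,-a_p$. So the
left hand side has the same limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eq}}\label{sub:eq}

In this subsection we move $\mu_k$ to the half-line $(-1)^{k-1}(0,\infty)$. Let
$\mathcal U_k(w)=I(\delta_w,\mu_k)\geq0$ be its potential, with $\mathcal U_0=\mathcal U_p=0$. Take
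logarithms in \eqref{abel} and \eqref{density}, and use \eqref{defY}. Since $\mu_k$ has mass
$(p-k)\eta$, we obtain the variational conditions
\begin{equation}\label{EL}
\log\rho_k(|w|)+2\,\mathcal U_k(w)-\mathcal U_{k-1}(w)-\mathcal U_{k+1}(w)+\delta_{k,1}V(w)=\text{const}
\end{equation}
on that half-line.

We check that $\mu$ is admissible. By \eqref{tails} and \eqref{defmu}, $\mu_1$ has a finite first
moment, and for $u\geq2$
\begin{equation}\label{tails2}
\mu_k\left(\big|\log|w|\big|>u\right)\leq C\int_0^\eta\min\left(1,\frac1{su}\right)\ud s
\leq C'\,\frac{\log u}u.
\end{equation}
On opposite half-lines the kernel of $I$ is at most $C+\min(|\log|w||,|\log|w'||)$. The bound
\eqref{tails2} is square integrable at infinity, so $I(\mu_k,\mu_{k+1})$ is finite. The bound also
shows that $\log(1+\log^2|w|)$ is $\mu_k$-integrable. Comparing $\rho_k$ with
$(1+\log^2|w|)^{-1}$, we see that the negative part of $\log\rho_k$ is $\mu_k$-integrable.
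Integrating \eqref{EL} against $\mu_k$ now shows that $I(\mu_k,\mu_k)$ and
$\int|\log\rho_k|\,\ud\mu_k$ are finite.

Under stereographic projection the kernel of $I$ becomes
$\log2+\sum_{m\geq1}m^{-1}\cos m(\theta-\theta')$, which is positive definite. So all mixed energies
of admissible vectors are finite. Let $\sigma$ be admissible and put $\omega_k=\sigma_k-\mu_k$, with
$\omega_0=\omega_p=0$. Expanding $\mathcal E$ and using \eqref{EL}, we get
\[
\mathcal E(\sigma)-\mathcal E(\mu)=\frac12\sum_{k=0}^rI(\omega_k-\omega_{k+1},\omega_k-\omega_{k+1})
+\sum_{k=1}^r\int\log\frac{h_k}{\rho_k}\,\ud\sigma_k.
\]
The first sum is nonnegative. By Jensen's inequality the second is positive unless $\sigma=\mu$.
\hfill$\square$

\section{Proof of Theorem \ref{thm:dos}}\label{sec:dos}

The $a_j$ now have the common parameter $\eta$.

\subsection{Open boundary conditions}

Choose $\ell\geq N$ and let $a_j\to0$ for $j>N-r$. Then $\det(x-L_\ell)$ tends to
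$x^{\ell-N}\det(x-L_N)$, so by Theorem \ref{thm:coord} all eigenvalues of $L_N$ satisfy $x^p\geq0$.
For $z=-x^p>0$, Lemma \ref{lem:glue} gives $N^{-1}\log|\det(x-L_N)|\to\lambda_1(z;\eta)$ almost surely.
As in Proposition \ref{prop:frozen}, the counting measure of the numbers $x^p$ therefore tends to
$p\nu_1^\eta$. By \eqref{defmu} and Proposition \ref{prop:Y} this equals
$\frac1{rt}\partial_\eta\rho_1(t)\,\ud t$, which proves (a).

\subsection{Periodic boundary conditions}

Consider the determinant of the cyclic block system
$\mathbf y_j=e^{-g}T(x,a_j)\mathbf y_{j+1}$, with $j$ modulo $N$. We can evaluate it by eliminating
whole blocks, or by eliminating the $r$ trivial equations in each block. The two results give
\begin{equation}\label{floquet}
|\det(x-\widehat L_N(g))|=e^{Ng}\left|\det(I_p-e^{-Ng}M_N)\right|
=\Big|\sum_{k=0}^p(-1)^ke^{-(k-1)Ng}\tr{\wedge^k}M_N\Big|.
\end{equation}

We will use the following standard fact \cite[Theorem 4.1.9]{Hor}. A sequence of subharmonic
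functions $u_N$ on $\cee$ that is locally bounded above, and does not tend to $-\infty$ locally
uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this
subsequence $\limsup u_N\leq u$ everywhere, with equality almost everywhere.

\begin{lemma}\label{lem:trace}
Almost surely, $u_N=N^{-1}\log|\tr{\wedge^k}M_N|$ tends to $\Lambda_k$ in $L^1_{\rm loc}(\cee)$ for
$0\leq k\leq p$.
\end{lemma}

\begin{proof}
The cases $k=0$ and $k=p$ are immediate, so let $1\leq k\leq r$. The following hold almost surely.
The $u_N$ are locally bounded above, by the law of large numbers. By Fubini's theorem,
$\limsup u_N\leq\Lambda_k$ almost everywhere. By Lemma \ref{lem:glue}, $u_N\to\Lambda_k$ at the $p$
points where $(-1)^kx^p=1$.

Each of these points lies in one of the $p$ sectors that make up the set
$(-1)^kx^p\notin(-\infty,0]$, and $\Lambda_k$ is harmonic there by \eqref{thouless}. Any subsequential
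limit $u$ satisfies $u\leq\Lambda_k$ in each sector, with equality at one point. By the maximum
principle, $u=\Lambda_k$ in each sector.
\end{proof}

Along a ray on which $x^p$ is not real, \eqref{thouless} gives
$\Lambda_k(x)=\left(\frac{p-k}r+o(1)\right)\log|x|$ for $1\leq k\leq p$, as $x\to\infty$. So each
$\gamma_k=\Lambda_k-\Lambda_{k-1}$ is harmonic and nonconstant in each sector of the set
$x^p\notin\er$. The level sets $\gamma_k=g$ thus have zero area. Outside them the maximum in
\eqref{defU} is attained at a single $k$, because the $\gamma_k$ are ordered.

By Lemma \ref{lem:trace}, every subsequence has a further subsequence along which one term of
\eqref{floquet} dominates exponentially, at almost every $x$. Along it,
\[
\frac1N\log|\det(x-\widehat L_N(g_N))|\to U(x)
\]
almost everywhere. These functions are subharmonic and locally bounded above, so the full sequence
converges in $L^1_{\rm loc}$. Taking Laplacians, we see that the eigenvalue counting measures
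converge vaguely to $\frac1{2\pi}\nabla^2U$.

We have $U\geq\Lambda_1$, and by \eqref{thouless} the measure $\frac1{2\pi}\nabla^2\Lambda_1$ has mass
one. Comparing the means over large circles shows that no mass is lost, so the convergence is weak.
Finally, $U$ is harmonic away from the rays $x^p\in\er$ and the curves $\gamma_k=g$. This proves (b).
\hfill$\square$

\end{document}
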